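\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{A short proof of the generalized Frankel theorem\\ for Sasaki manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the He--Sun classification of compact Sasaki
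manifolds with nonnegative transverse bisectional curvature. Like the original
proof, it starts from the case of positive curvature. Berger's holonomy
classification is replaced by a lemma of linear algebra, and the structure
theory of reducible Sasaki manifolds by the rationality of a first Chern
class. Neither the transverse Calabi--Yau theorem nor the analyticity of the
Ricci flow is needed, and the maximum principles for the curvature are proved
directly.
\end{abstract}

\section{Introduction}

By the theorem of Mori \cite{Mori} and Siu--Yau \cite{SY}, projective space is
the only compact K\"ahler manifold with positive bisectional curvature. Mok
\cite{Mok} showed that, on the universal cover, nonnegative curvature allows
only three more phenomena: products, flat factors and Hermitian symmetric
spaces. In Sasaki geometry the Reeb orbits need not close up, so there may be
no quotient space to decompose. He and Sun settled the positive case in
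\cite{HS1}, and in the sequel \cite{HS2} they obtained the following
classification.

\begin{thm}[He--Sun \cite{HS2}]\label{T-main}
Suppose that the compact connected Sasaki manifold $(M^{2n+1},\xi,\eta,g)$ has
nonnegative transverse bisectional curvature.
\begin{enumerate}
\item If $M$ is irregular, then its fundamental group is finite and its
universal cover is a weighted Sasaki sphere, with nonnegative transverse
bisectional curvature.
\item If $M$ is quasi-regular, then the orbifold universal cover of
$M/\cF_\xi$ is holomorphically isometric to a product
\[
WP_1\times\cdots\times WP_k\times O_1\times\cdots\times O_l\times\C^m .
\]
Here each $WP_j$ is a weighted projective space carrying a K\"ahler metric of
nonnegative bisectional curvature, each $O_j$ is an irreducible compact
Hermitian symmetric space of rank at least two with a symmetric metric, and
$\C^m$ is flat.
\end{enumerate}
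\end{thm}

The purpose of this note is to prove Theorem \ref{T-main} more simply. We use
no result of \cite{HS2}. We share with that paper one deep input, which we do
not reprove. It plays the part that the Mori--Siu--Yau theorem plays in the
K\"ahler case.

\begin{thm}[{\cite[Theorem 1.1]{HS1}}]\label{T-positive}
Every compact simply connected Sasaki manifold whose transverse bisectional
curvature is strictly positive is a weighted Sasaki sphere.
\end{thm}

The proof in \cite{HS2} has two halves. The first shows that a transversely
reducible $M$ is quasi-regular. It uses transverse Hodge theory, the
transverse Calabi--Yau theorem, Tanno's classification of transversely flat
spaces, and a study of the automorphisms of these spaces and of their joins.
Boyer, Huang, Legendre and T{\o}nnesen-Friedman \cite{BHLT} later gave another
criterion for quasi-regularity, which assumes extra symmetry of the factors.
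The second half treats the irreducible case, following Gu's proof \cite{Gu} of
Mok's theorem. It uses Mok's positivity results for the Ricci flow, Gu's
curvature estimate, the strong maximum principle of Brendle--Schoen \cite{BS},
analyticity of the flow, Berger's list of holonomy groups, and Takahashi's
theorem on transversely symmetric spaces. Berger's list also enters Wilking's
treatment of the K\"ahler case \cite{Wilking} and Huang's extension of
\cite{HS2} to orthogonal bisectional curvature \cite{Huang}.

We keep two ideas from these works. One is to run the flow for a short time
and transport the zeros of the curvature in parallel \cite{BS,Gu,Wilking}. The
other is to apply Myers' theorem to the leaves of a transverse splitting
\cite{HS2}. The simplification comes from three changes.

\begin{itemize}
\item For each irreducible factor $V_i$ we ask only whether the complexified
holonomy algebra $\g$ satisfies $\g v=V_i$ for all nonzero $v\in V_i$. If so,
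the flow makes the factor positively curved. If not, linear algebra shows that
it is symmetric (Lemma \ref{L-algebra}). The holonomy group is never
identified, and local holonomy is never compared with global holonomy.
\item We run the flow once, on $M$ itself, whether or not $M$ is reducible.
This supplies the positive Ricci curvature needed for Myers' theorem, so no
Calabi--Yau theorem is required.
\item One factor with compact leaves forces quasi-regularity, whatever the
complementary factor is (Theorem \ref{T-closed}). This removes the analysis of
joins with flat factors.
\end{itemize}

Apart from Theorem \ref{T-positive}, we quote only foundational results and
the standard Bochner and evolution formulas. Section \ref{S2} contains the
arguments that do not involve the flow. Section \ref{S3} introduces the flow
and proves Theorem \ref{T-main}.

\section{Splitting and holonomy in Sasaki geometry}\label{S2}

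We begin with notation; see \cite{BG} for background. Write $\cD=\ker\eta$,
$g=\eta\otimes\eta+g^T$ and $\omega=\frac12d\eta$. The local leaf spaces of
the Reeb foliation $\cF_\xi$ are K\"ahler manifolds with K\"ahler form
$\omega$. The symbols $\nabla$, $R$, $\rho$, $\Delta$ denote their connection,
curvature, Ricci form and complex Laplacian. We regard $\cD\cong TM/\R\xi$ as
a Hermitian bundle with connection $\nabla$, locally the pull-back of the
holomorphic tangent bundle of a leaf space. We write
$R(x,\bar y,z,\bar w)=\langle R(x,\bar y)z,w\rangle$, so that the curvature
hypothesis reads $R(X,\bar X,Y,\bar Y)\geq0$. A function is \emph{basic} if it
is $\xi$-invariant. On basic functions $2\Delta$ is the Laplacian of $(M,g)$.

A \emph{weighted Sasaki sphere} is a Sasaki manifold whose cone is
biholomorphic to $\C^{n+1}\setminus\{0\}$, with Reeb flow
$z_j\mapsto e^{\ii a_jt}z_j$ for some $a_j>0$. These are the simple
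deformations of the round sphere in the sense of \cite{HS1}, because cone
metrics with the same complex structure and Reeb field differ by a transverse
K\"ahler deformation. In the quasi-regular case the quotient is a weighted
projective space. We shall use two standard facts.

\begin{enumerate}
\item[(F1)] Let $a>0$ and let $\varphi$ be basic, with
$a\omega+\ddb\varphi>0$. This form is the transverse K\"ahler form of a Sasaki
structure with contact form $a\eta+d^c\varphi$, obtained by replacing the
radius $r$ of the cone by $r^ae^\varphi$. The complex cone is unchanged and
$\xi$ is only rescaled. So if one of the two structures is a weighted Sasaki
sphere, then so is the other.
\item[(F2)] A complete Sasaki manifold with $\Ric^T\geq c\,g^T$, $c>0$, has
compact universal cover. Indeed, $\Ric(\xi,\cdot)=2n\eta$ and
$\Ric=\Ric^T-2g^T$ on $\cD$, so Myers' theorem applies after $\eta$ is
multiplied by $c/3$.
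\end{enumerate}

Suppose that $\cD=\bigoplus\cD_i$ is an orthogonal sum of parallel complex
subbundles, and write $\omega=\sum\omega_i$ accordingly. By the local de Rham
theorem, small leaf spaces are K\"ahler products $\prod U_i$. By the
Poincar\'e lemma, $M$ then has local coordinates in which
\begin{equation}\label{E-local}
\xi=\p_s,\qquad \eta=ds+\sum\beta_i,\qquad d\beta_i=2\omega_i,
\end{equation}
where $\beta_i$ is a one-form on $U_i$. Hence $\cD_i\oplus\R\xi$ is tangent to
a Riemannian foliation $\cE_i$. Its leaves are Sasaki manifolds with local
leaf spaces $U_i$, and they are complete if $M$ is compact. Our criterion for
quasi-regularity needs no curvature assumption.

\begin{thm}\label{T-closed}
Let $M$ be a compact connected Sasaki manifold, and let
$\cD=\cD_1\oplus\cD_2$ be an orthogonal splitting into parallel complex
subbundles with $\cD_2\neq0$. If all leaves of $\cE_1$ are compact, then $M$
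is quasi-regular.
\end{thm}

\begin{proof}
The leaves of a Riemannian foliation with compact leaves are the fibres of an
orbifold fibre bundle $M\to B$ \cite[Chapter 3]{Molino}. Over a chart
$U/\Gamma$ of $B$ the projection has the form
$(N\times U)/\Gamma\to U/\Gamma$, where $N$ is a finite cover of a leaf. The
form $\omega_2$ descends to a K\"ahler form on the compact orbifold $B$. As
$\dim B>0$, we have $[\omega_2]\neq0$ in $H^2(B,\R)$.

For a vector field $X$ on $U$, let $\tilde X$ be its lift to $N\times U$
tangent to $\cD_2$. In the coordinates \eqref{E-local} it is
$X-\beta_2(X)\p_s$. Thus its flow preserves $\xi$ and maps fibres
isometrically onto fibres, and
\[
[\tilde X,\tilde Y]-\widetilde{[X,Y]}=-2\omega_2(X,Y)\,\xi .
\]
Fix $\lambda,\mu\in\R$. On each fibre consider the finite-dimensional space of
$\mu$-eigenfunctions $f$ of the fibre Laplacian that satisfy
$\xi f=\ii\lambda f$. The flows above identify these spaces with one another.
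They therefore form an orbifold vector bundle $\cW$ over $B$, and
$f\mapsto\tilde Xf$ is a connection on $\cW$ with curvature
$-2\ii\lambda\,\omega_2\cdot\mathrm{Id}$. Chern classes of orbifold bundles
are rational \cite[Chapter 4]{BG}, so
\[
c_1(\cW)=\frac{\lambda\rank\cW}{\pi}\,[\omega_2]\in H^2(B,\Q).
\]
Consequently, all $\lambda$ for which some $\cW$ is nonzero are rational
multiples of a single number.

The closure of the Reeb flow in the isometry group of a fibre $N$ is a torus
$T$. It acts faithfully on $L^2(N)$, which is spanned by the joint
eigenfunctions above. If $\dim T\geq2$, two of these functions have linearly
independent weights. By what we have just proved, a nontrivial integer
combination of the two weights vanishes on $\xi$. This is impossible, since
the Reeb flow is dense in $T$. So $T$ is a circle, and all Reeb orbits are
closed.
\end{proof}

The case with no curved factor at all follows from Bochner's argument.

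\begin{lem}\label{L-flat}
A compact connected Sasaki manifold with $R=0$ is quasi-regular.
\end{lem}

\begin{proof}
Let $K$ belong to the Lie algebra of the closure of the Reeb flow, and put
$h=\eta(K)$. Since $K$ preserves $\eta$, we have $dh=-2\omega(K,\cdot)$. The
projection $K^T$ of $K$ is a Killing field on each flat local leaf space.
Hence $|K^T|^2$ is subharmonic on $M$, and so constant. It vanishes at a
maximum of $h$. Therefore $K^T=0$, $h$ is constant, and $K\in\R\xi$.
\end{proof}

We turn to holonomy. Fix $p\in M$. Let $H$ be the restricted holonomy group of
$\nabla$ on $\cD_p$, and let $\g\subset\mathrm{End}(\cD_p)$ be the complex
span of its Lie algebra. By the Ambrose--Singer theorem \cite{KN}, $\g$ is
spanned by the operators
\begin{equation}\label{E-AS}
\tau^{-1}R(x,\bar y)\,\tau ,
\end{equation}
where $\tau$ is parallel transport along a path from $p$, and $x,y$ are
vectors at its endpoint. Decompose $\cD_p=V_0\oplus V_1\oplus\cdots\oplus V_r$
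orthogonally, with $H$ trivial on $V_0$, and irreducible and nontrivial on the
other summands. Since $R(x,\bar y)z=R(z,\bar y)x$, an operator \eqref{E-AS}
with $x\in\tau V_i$ kills $V_j$ for $j\neq i$. Thus $V_1,\dots,V_r$ are
pairwise inequivalent, and the full holonomy group, which normalizes $H$,
permutes them. On a finite cover of $M$ they therefore extend to a parallel
splitting
\begin{equation}\label{E-split}
\cD=\cD_0\oplus\cD_1\oplus\cdots\oplus\cD_r,\qquad \cD_0\text{ flat}.
\end{equation}

The next lemma takes the place of Berger's list. Its statement, the vanishing
of a second prolongation, goes back to Cartan and Kobayashi--Nagano
\cite{KNa}, and is a special case of a theorem of Hwang--Mok \cite{HM}. We
give an elementary proof in the spirit of \cite{HM}. Its first step is a
linear-algebra form of the classical argument on the fibres of a Gauss map
\cite{GH}.

\begin{lem}\label{L-algebra}
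Let $H\subset U(V)$ be a connected Lie group acting irreducibly and
nontrivially on a Hermitian space $V$, and let $\g$ be the complex span of its
Lie algebra. Suppose that $\g v\neq V$ for some $v\neq0$. If
$S:V\times V\times V\to V$ is symmetric and complex trilinear, and
$S(x,y,\cdot)\in\g$ for all $x,y$, then $S=0$.
\end{lem}

\begin{proof}
Choose $v\neq0$ so that $W=\g v$ has the least possible dimension. Then
$0\neq W\neq V$. Whatever we prove for $v$ also holds for each $hv$, $h\in H$,
and these vectors span $V$. Put
\[
F=\{x\in V:\g x\subset W\},\qquad \q=\{a\in\g: aW\subset W\}.
\]
By irreducibility $\q\neq\g$.

\emph{Step 1: $F=\C v$.} Let $0\neq x\in F$. Minimality gives $\g x=W$. Also
$b(ax)-a(bx)=[b,a]x\in W$ for all $a,b\in\g$. Hence
\begin{equation}\label{E-equiv}
ax\in F\iff a\in\q .
\end{equation}
So $a\mapsto ax$ induces an isomorphism $\g/\q\to W/(W\cap F)$. Its
determinant is a homogeneous polynomial of positive degree in $x\in F$ which
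vanishes only at $0$. This forces $\dim F=1$.

\emph{Step 2: $S(v,v,\cdot)=0$.} For $y\in V$ put $a_y=S(y,v,\cdot)\in\g$.
Since $a_yx=S(y,x,v)\in\g v$, we have $a_yV\subset W$. In particular
$a_y\in\q$, so $a_yv\in\C v$ by \eqref{E-equiv}. Thus $S(v,v,y)=\ell(y)v$ for
a linear form $\ell$. Choose $w\neq0$ orthogonal to $W$. For $h\in H$, the
vector $S(v,v,hv)$ lies in $\g hv=hW$, and therefore
\[
\ell(hv)\,\langle v,hw\rangle=0 .
\]
Both factors are real analytic on the connected group $H$, and the second is
not identically zero, by irreducibility. So the first vanishes identically,
and $\ell=0$.

\emph{Step 3: $S=0$.} Fix $y$ and write $a=a_y$. Differentiating
$S(hv,hv,y)=0$ at $h=1$ gives $aW=0$. The adjoint $a^*$ lies in $\g$, so
$aa^*v=0$, whence $a^*v=0$. By \eqref{E-equiv}, $a^*W\subset W$. Then
$aa^*aV\subset aa^*W\subset aW=0$, which implies $a=0$. Thus
$S(\cdot,v,\cdot)=0$. The same holds for every $hv$, so $S=0$.
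\end{proof}

Finally we need the usual Bochner argument for $(1,1)$-forms, as in
\cite{HSW,HS2}.

\begin{lem}\label{L-Bochner}
If $M$ is compact and connected with nonnegative transverse bisectional
curvature, then $\rho=\theta+\ddb f$ for a basic function $f$ and a parallel
real $(1,1)$-form $\theta$.
\end{lem}

\begin{proof}
Solve the Poisson equation on $M$ to make $\tr_\omega\rho-\Delta f$ constant.
The solution of mean zero is unique, and hence basic. The closed $(1,1)$-form
$\theta=\rho-\ddb f$ has constant trace, so it is harmonic on local leaf
spaces by the K\"ahler identities. In a unitary frame that diagonalizes
$\theta$, with eigenvalues $\theta_j$, the Bochner formula is
\[
\Delta|\theta|^2=|\nabla\theta|^2+\sum_{j,k}R_{j\bar jk\bar k}\,
(\theta_j-\theta_k)^2 .
\]
Integration over $M$ gives $\nabla\theta=0$.
\end{proof}

\section{Proof of Theorem \ref{T-main}}\label{S3}

Let $M$ be as in Theorem \ref{T-main}. A finite cover of $M$ is quasi-regular
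exactly when $M$ is, and in that case its quotient is an orbifold cover of
$M/\cF_\xi$. So we may assume that the splitting \eqref{E-split} exists on
$M$. The main step is to identify the leaves of the curved factors.

\begin{prop}\label{P-leaves}
Let $i\geq1$ and let $L$ be a leaf of $\cE_i$. Then its universal cover
$\tilde L$ is compact. Either $\tilde L$ is a weighted Sasaki sphere, or it is
regular and its quotient is an irreducible compact Hermitian symmetric space
of rank at least two.
\end{prop}

We first set up the flow. With $\theta$ and $f$ as in Lemma \ref{L-Bochner},
consider the following equation for a basic function $\varphi$:
\begin{equation}\label{E-flow}
\omega(t)=\omega-t\theta+\ddb\varphi,\qquad
\p_t\varphi=\log\frac{\omega(t)^n}{\omega^n}-f,\qquad \varphi(0)=0 .
\end{equation}
It has a smooth solution on some interval $[0,\delta]$. Indeed, as in
\cite{SWZ}, extend $\ddb$ to all functions using the horizontal Hessian, and
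add $\xi^2\varphi$ to the right side of the equation for $\p_t\varphi$. This
gives a strictly parabolic scalar equation on $M$, invariant under the Reeb
flow. Its short-time solution is unique, and hence basic. Differentiating
\eqref{E-flow} gives $\p_t\omega(t)=-\rho(t)$, so each local leaf space
evolves by the K\"ahler--Ricci flow. We view the evolving metrics and
connections as living on the fixed bundle $\cD\cong TM/\R\xi$, and write
$\Box=\p_t-\Delta$.

\begin{lem}\label{L-parallel}
Each $\cD_i$ remains parallel along the flow.
\end{lem}

\begin{proof}
The projection $P$ onto $\cD_i$ given by \eqref{E-split} is a holomorphic
tensor on local leaf spaces. The Ricci terms in its Bochner formula cancel
against the variation of the metric, leaving $\Box|P|^2=-|\nabla P|^2$. By the
maximum principle, $|P|^2$ never exceeds its initial value $\rank P$. But
every idempotent satisfies $|P|^2\geq\rank P$. So $|P|^2$ is constant and
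$\nabla P=0$.
\end{proof}

On $(\cD\oplus\cD)\times[0,\delta]$ define
\[
u(X,Y,t)=R_t(X,\bar X,Y,\bar Y).
\]
We compute over a local leaf space. On the total space of $\cD\oplus\cD$, let
$\Delta$ be the horizontal Laplacian at time $t$, so that
$\Delta u=(\Delta R)(X,\bar X,Y,\bar Y)$. Let $Du$ and $D^2u$ be the
differential and the real Hessian of $u$ along the fibres. At each point let
$\sigma$ be the least nonnegative number with $D^2u\geq-\sigma$.

The following inequality is essentially Gu's \cite{Gu}. The short proof uses
the block-matrix form of Mok's second variation argument; compare \cite{Cao}.

\begin{lem}\label{L-key}
On any set where $X$ and $Y$ are bounded, there is a constant $C$ such that
\begin{equation}\label{E-key}
\Box u\geq|R(X,\bar Y)|^2-C\,(|Du|+\sigma).
\end{equation}
\end{lem}

\begin{proof}
In a unitary frame put $A_{jk}=R_{j\bar kY\bar Y}$,
$G_{jk}=R_{X\bar Xj\bar k}$ and $B_{jk}=R_{j\bar Xk\bar Y}$. The matrices $A$
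and $G$ are Hermitian, and $B$ is symmetric. The evolution equation of the
curvature under the K\"ahler--Ricci flow \cite{Bando,Mok} reads
\[
\Box u=|R(X,\bar Y)|^2+\tr(AG)-|B|^2-\tfrac12\,Du\,(\Ric^TX,\Ric^TY).
\]
Consider the Hermitian matrices
\[
K=\begin{pmatrix}A&B\\ \bar B&\bar G\end{pmatrix},\qquad
K'=\begin{pmatrix}G&-B\\ -\bar B&\bar A\end{pmatrix}
=\begin{pmatrix}0&I\\-I&0\end{pmatrix}\bar K
\begin{pmatrix}0&-I\\I&0\end{pmatrix}.
\]
The first is the complex Hessian of $u$ in the variables $(X,\bar Y)$, so its
eigenvalues $\kappa_a$ are at least $-\sigma$. The second has the same
eigenvalues. Note that $\kappa_a\kappa_b\geq-\sigma\|K\|$ for all $a,b$. With
orthonormal eigenbases $e_a$ of $K$ and $e_b'$ of $K'$, we obtain
\[
2\big(\tr(AG)-|B|^2\big)=\tr(KK')
=\sum_{a,b}\kappa_a\kappa_b\,|\langle e_a,e'_b\rangle|^2
\geq-2n\|K\|\,\sigma .\qedhere
\]
\end{proof}

This one inequality yields both the Bando--Mok preservation of nonnegativity
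and the strong maximum principle of \cite{BS,Gu}. For the latter it is enough
to use Hopf's exponential barrier on a thin paraboloid.

\begin{prop}\label{P-zero}
We have $u\geq0$. If $0<t<\delta$ and $u(X,Y,t)=0$, then for every parallel
transport $\tau$ of the metric at time $t$,
\[
u(\tau X,\tau Y,t)=0\qquad\text{and}\qquad R_t(\tau X,\overline{\tau Y})=0 .
\]
\end{prop}

\begin{proof}
Below, $c$ and $C$ denote positive constants independent of the parameters
$\alpha\geq1$ and $\epsilon>0$.

Let $w=\epsilon e^{\alpha t}|X|_t^2|Y|_t^2$. Then $\Delta w=0$ and
$\Box w\geq(\alpha-C)w$. Initially $u+w>0$ on pairs of unit vectors. Suppose
there is a first time at which it vanishes at such a pair. By homogeneity,
$u+w\geq0$ on all of $\cD\oplus\cD$ up to that time. So at this pair
$\Box(u+w)\leq0$, $Du=-Dw$ and $D^2u\geq-D^2w$. Now \eqref{E-key} gives
$0\geq(\alpha-C)w$, which is false for large $\alpha$. Letting $\epsilon\to0$
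proves $u\geq0$.

At a zero of $u$ with $0<t<\delta$ we therefore have $\Box u\leq0$, $Du=0$ and
$\sigma=0$. So $R(X,\bar Y)=0$ there, by \eqref{E-key}.

It remains to show that the zero set is invariant under parallel transport.
This set is closed, so by polygonal approximation it suffices to consider
short coordinate segments in a local leaf space. Reversing the segment, we may
show instead that positivity propagates along it. Lift the constant vector
field tangent to the segment horizontally to
$(\cD\oplus\cD)\times(0,\delta)$. Choose flow-box coordinates $(s,z)$ in which
this lift is $\p_s$, defined near $\{0\leq s\leq1,\ z=0\}$. Assuming
$u(0,0)>0$, we show that $u(s,0)>0$ for $0\leq s<1$.

Put $\psi=s+k|z|^2$ and $\Omega=\{s\geq0,\ \psi\leq1\}$. Fix $k$ so large that
$\Omega$ lies in the flow box and $u>0$ on $\Omega\cap\{s=0\}$. For small
$\epsilon$ the function $v=\epsilon(e^{-\alpha\psi}-e^{-\alpha})$ satisfies
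$v\leq u$ on $\p\Omega$. Since $\p_s\psi=1$, the horizontal gradient of $\psi$
does not vanish on $\Omega$. At an interior minimum of $u-v$ we would have
$\Box u\leq\Box v$, $Du=Dv$ and
$D^2u\geq D^2v\geq-\alpha\epsilon e^{-\alpha\psi}D^2\psi$, and hence
\[
\Box u\leq(-c\alpha^2+C\alpha)\,\epsilon e^{-\alpha\psi},\qquad
|Du|+\sigma\leq C\alpha\,\epsilon e^{-\alpha\psi}.
\]
For large $\alpha$ this contradicts \eqref{E-key}. Thus $u\geq v$ on $\Omega$,
and $v(s,0)>0$ for $s<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-leaves}]
Let $\g$ be the complexified holonomy algebra of the initial metric.

\emph{Case 1: $\g v=V_i$ for every nonzero $v\in V_i$.} Choose finitely many
operators $a_j$ of the form \eqref{E-AS} that span $\g$. Using the same paths
and vectors at time $t$, we obtain operators $a_j(t)$ which depend
continuously on $t$. The inequality
\[
\sum_j|\langle a_j(t)X,Y\rangle_t|^2>0
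\qquad\text{for all nonzero }X,Y\in V_i
\]
holds at $t=0$ by assumption. By compactness of the unit sphere it holds for
all small $t>0$. On the other hand,
\[
\langle\tau^{-1}R_t(x,\bar y)\tau X,Y\rangle_t
=R_t(\tau X,\overline{\tau Y},x,\bar y),
\]
so by Proposition \ref{P-zero} the sum vanishes whenever $u(X,Y,t)=0$. Hence,
for small $t>0$, $u$ is positive on pairs of nonzero vectors of $V_i$. Both
$\cD_i$ and the zero set of $u$ are invariant under parallel transport at time
$t$. So the bisectional curvature of $\omega(t)$ is positive on $\cD_i$ at
every point, and uniformly so because $M$ is compact.

By Schur's lemma the parallel form $\theta$ restricts on $\cD_i$ to
$c_i\omega_i$ for a constant $c_i$. Therefore
\[
\omega(t)|_L=(1-c_it)\,\omega|_L+\ddb(\varphi|_L).
\]
For small $t>0$ this is a deformation of the Sasaki structure of $L$ as in
(F1). It is complete, since $d\varphi$ is bounded and $\omega(t)$ is uniformly
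equivalent to $\omega$. By Lemma \ref{L-parallel}, the local leaf spaces of
$L$ are totally geodesic in those of $M$. So the deformed structure has
uniformly positive transverse bisectional curvature. By (F2), $\tilde L$ is
compact. By Theorem \ref{T-positive} and (F1), $\tilde L$ with its original
structure is a weighted Sasaki sphere.

\emph{Case 2: $\g v\neq V_i$ for some nonzero $v\in V_i$.} We work with the
initial metric. For $w\in V_i$, define $S(x,y,z)=(\nabla_xR)(y,\bar w)z$ on
$V_i$, where $\nabla_x$ is the derivative of type $(1,0)$. The K\"ahler
Bianchi identities say that $S$ is symmetric. Differentiating
$\tau^{-1}R(\tau y,\overline{\tau w})\tau\in\g$ along paths from $p$ shows
that $S(x,y,\cdot)\in\g|_{V_i}$. So $S=0$ by Lemma \ref{L-algebra}, and the
derivatives of type $(0,1)$ vanish by conjugation. The hypothesis of this case
does not depend on the base point. Hence the curvature of $\cD_i$ is parallel
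on $M$.

The local leaf spaces of $L$ are thus modelled on a simply connected Hermitian
symmetric space $O$. By \eqref{E-AS}, $\g|_{V_i}$ is spanned by the curvature
operators at $p$, so it is the complexified holonomy algebra of $O$. Thus $O$
is irreducible and not flat. Its Ricci curvature is nonnegative, so it is
compact and Einstein with positive constant. It is not a projective space,
since then $\g|_{V_i}$ would be $\mathrm{End}(V_i)$. So its rank is at least
two.

By (F2), $\tilde L$ is compact. Local isometries of $O$ extend uniquely to
global ones, so the local projections continue to a developing map
$\tilde L\to O$. This is a submersion with kernel $\R\xi$. As $\tilde L$ is
compact and $O$ is simply connected, it is a fibre bundle with compact
connected fibres. These fibres are the Reeb orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Suppose that $M$ is irregular. By Lemma \ref{L-flat} we have $r\geq1$ in
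\eqref{E-split}. The leaves of $\cE_1$ are compact by Proposition
\ref{P-leaves}. Theorem \ref{T-closed}, applied to $\cD_1\oplus\cD_1^\perp$,
then forces $\cD=\cD_1$. So $M$ is itself a leaf of $\cE_1$. Its universal
cover is compact and irregular, and is therefore a weighted Sasaki sphere.
This proves (1).

Suppose that $M$ is quasi-regular, and let $Z=M/\cF_\xi$. We use the de Rham
theorem for orbifolds \cite[Section 2]{KL}: on a complete simply connected
Riemannian orbifold, a parallel orthogonal splitting of the tangent bundle
comes from a product decomposition. Applied to \eqref{E-split}, it gives a
K\"ahler product
\[
\tilde Z=Z_0\times Z_1\times\cdots\times Z_r
\]
of complete simply connected orbifolds. The factor $Z_0$ is flat, so it is
$\C^m$.

For $i\geq1$, fix regular points in the other factors, and pull back the
circle orbibundle $M\to Z$ to the resulting slice $Z_i$. The local groups of
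$Z_i$ inject into those of $Z$, so they act freely on the circle. The total
space $S_i$ is therefore a manifold. It is a complete Sasaki manifold with
quotient $Z_i$, and it maps by a local isometry to a leaf $L$ of $\cE_i$. So
$S_i$ covers $L$, and the compact manifold $\tilde L$ covers $S_i$. The
induced map $\tilde L/\cF_\xi\to Z_i$ is an orbifold covering, and hence an
isomorphism because $Z_i$ is simply connected. By Proposition \ref{P-leaves},
$Z_i$ is a weighted projective space or an irreducible compact Hermitian
symmetric space of rank at least two. As a factor of $\tilde Z$, it has
nonnegative bisectional curvature. This proves (2).
\end{proof}

\end{document}
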